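\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\mumin}{\mu_{\min}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Random Hecke modifications and power decoding]{Random Hecke modifications and the failure probability of power decoding}
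\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
\textbf{Abstract.} Power decoding corrects errors in Reed--Solomon and interleaved Reed--Solomon codes beyond half the minimum distance by solving one linear system. Its failure probability on random errors had been bounded only for a few small parameters. We prove, for all parameters and all finite fields, that this probability decays exponentially in the distance to the decoding radius. Near the radius, and for the useful choices of parameters, we obtain the decay conjectured by Puchinger and Rosenkilde up to a bounded shift. Some shift is necessary in general. The proof treats each error as a random Hecke modification of a vector bundle, and it also works over the integers. There it gives a provable algorithm that reaches the heuristic bound of Cohn and Heninger for approximate common divisors with smooth squarefree cofactor.

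\tableofcontents

\section*{Introduction}

The subject of this paper is the probability that power decoding fails. Schmidt, Sidorenko and Bossert introduced the method in \cite{SSB2} for Reed--Solomon codes of low rate. Rosenkilde added multiplicities in \cite{Ro}, and Puchinger and Rosenkilde extended it to interleaved codes in \cite{PR}. In each case the decoding radius comes from counting equations and unknowns. That the decoder usually succeeds below this radius has, for general parameters, been supported only by simulations. Bounding the failure probability is posed as an open problem in \cite{PR}, and \cite[Section V]{PRS} records that only partial results are known. We give a bound for all parameters.

\subsection*{Power decoding}
Fix integers $m\ge1$ and $1\le s\le\ell$. Let $x_1,\dots,x_n\in\Fq$ be distinct. A message is a vector $f\in\Fq[x]^m$ of polynomials of degree less than $k$, and it is sent as $(f(x_1),\dots,f(x_n))$. Fix any set of $e$ positions. At each of them an error is added; the errors are independent and uniform in $\Fq^m\setminus\{0\}$. Let $r\in\Fq[x]^m$ interpolate the received word. Put $\Pi=\prod_i(x-x_i)$, and let $E$ be the same product over the erroneous positions.

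Write $y=(y_1,\dots,y_m)$. The linearized key equations of \cite{Ro,PR} ask for an $\Fq[x]$-linear map $\psi$, from polynomials of degree at most $\ell$ in $y$ to $\Fq[x]$, such that
\begin{equation}\label{key}\tag{$*$}
\psi\big((y-r)^j\big)\equiv0 \pmod{\Pi^{\min(|j|,s)}}\qquad (j\in\Z_{\ge0}^m,\ |j|\le\ell).
\end{equation}
(The unknowns $\psi_j$ and $\lambda_j$ of \cite{PR} are $\psi(y^j)$ and $\psi((y-r)^j)/\Pi^{|j|}$.) One solution is $Q\mapsto E^sQ(f)$. The decoder finds a solution with $\psi(1)$ monic of least degree, subject to
\[\deg\psi(y^j)\le\deg\psi(1)+|j|(k-1).\]
For fixed $m,s,\ell$ this takes quasi-linear time in $n$. We say that decoding \emph{succeeds} if every such solution has $\psi(1)=E^s$ and $\psi(y_i)=E^sf_i$ for all $i$, and that it \emph{fails} otherwise.

With $N=\binom{\ell+m}{m}$ and $B=\binom{s+m}{m+1}$, the \emph{decoding radius} is
\[\tau=n\Big(1-\frac{B}{sN}\Big)-\frac{m}{m+1}\,\frac{\ell}{s}\,(k-1)-\frac1s\Big(1-\frac1N\Big).\]
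For $e>\tau$ the linear system always has further solutions of equally small degree \cite{PR}.

\subsection*{The failure probability}
Puchinger and Rosenkilde conjecture in \cite{PR} that decoding fails with probability at most $q^{-b(\tau-e)}$ for some $b>1$. Bounds are known for $s=\ell=1$ \cite{BKY,SSB1}. For $m=1$ they are also known when $(s,\ell)$ is $(1,2)$, $(1,3)$ or $(2,3)$ \cite{SSB2,Ni,Ro}.

\begin{thmintro}\label{thmA}
There are constants $C,\kappa>0$, depending only on $m,s,\ell$, such that the following holds for all $q,n,k$, all evaluation points and all sets of $e$ error positions.
\begin{enumerate}
\item[(i)] Decoding fails with probability at most $q^{\,C-b(\tau-e)}$, where $b=N/(sN-B)$.
\item[(ii)] If $s<\ell$ and $\tau-e+1\le\kappa\big(s(n-e)-\ell(k-1)\big)$, then the same bound holds with $b=N/(N-1)$.
\end{enumerate}
\end{thmintro}

For $s=1$, part (i) has $b>1$ for all $e$. Part (ii) has $b>1$ for every $s$. Its range below $\tau$ has length proportional to $n$ whenever, at the given rate, $\ell$ gives a larger relative radius than $\ell-1$. Outside these cases we prove only $b>1/s$. The constant $C$ cannot be omitted in general (Example \ref{shift}). The value that our proof gives for it is large, so the theorem is a statement about long codes.

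Let $k/n\to\rho$. For $s,\ell$ large with $s/\ell$ close to $\rho^{1/(m+1)}$, the ratio $\tau/n$ approaches $1-\rho^{m/(m+1)}$. Hence every smaller fraction of random errors is corrected in quasi-linear time, with failure probability $q^{-\Omega(n)}$, in every characteristic. The radii proved in \cite{BKY,SSB1} and in \cite{CS} are $\frac{m}{m+1}(1-\rho)$ and $1-\rho-\rho^{m/(m+1)}$. Reed--Solomon codes over prime fields have recently been list decoded up to capacity in polynomial time \cite{BCPZZ}; see also \cite{Je}. Those algorithms are different, and their analysis does not concern the system \eqref{key}.

\subsection*{Approximate common divisors}
The equations \eqref{key} make sense over $\Z$. Suppose that an unknown divisor $A\ge\Pi^\beta$ of an integer $\Pi$ divides $r-f$, where $r\in\Z^m$ is known and $f\in\Z^m$ is small. Cohn and Heninger \cite{CH} recover $f$ up to the size $\Pi^{\beta^{(m+1)/m}}$ under an algebraic independence hypothesis. For $m=1$ no hypothesis is needed \cite{HG}. We reach their bound unconditionally when the cofactor is smooth and squarefree.

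\begin{thmintro}\label{thmB}
Let $m\ge1$, $0<\beta<1$ and $0<\eta<\beta^{(m+1)/m}$. There are $c>0$ and a deterministic polynomial-time algorithm with the following property. Let $\Pi=AE$ be large, with $A\ge\Pi^\beta$ coprime to $E$, and with $E$ a product of distinct primes at most $\Pi^c$. Let $f\in\Z^m$ satisfy $|f_i|\le\Pi^{\beta^{(m+1)/m}-\eta}$. Let $r$ be uniform modulo $\Pi$ subject to $r\equiv f\pmod A$. Then the algorithm computes $f$ from $(\Pi,r)$ with probability at least $1-\Pi^{-c}$.
\end{thmintro}

In particular, $m$-interleaved Chinese remainder codes of rate $\rho$, with prime moduli of size $\Pi^{o(1)}$, can be decoded from random errors up to the relative weight $1-\rho^{m/(m+1)}$. Here a prime $p$ has weight $\log p$. The rigorous analysis of the lattice decoder for these codes reaches $\frac m{m+1}(1-\rho)$; see \cite{AGL} and its references. Our method does not treat cofactors with a large prime factor.

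\subsection*{Outline of the proof}
The polynomials that vanish at $f$ and vanish to order $s$ at the received points form a vector bundle, or a Euclidean lattice. A false solution of \eqref{key} gives a quotient of small degree. Each error changes the bundle at one prime, that is, by a Hecke modification. We bound the minimal slope in three steps.

\medskip\noindent\textbf{Reference norms.} We replace each random modification by a deterministic one with the same determinant and fractional weights. The resulting bundle is split by monomials, so its slopes are known.

\medskip\noindent\textbf{One modification.} We restore one error. For any given subspace, either no value of the error raises its degree, or almost every value lowers it by a definite amount.

\medskip\noindent\textbf{Iteration.} We restore the errors one at a time and control all subspaces with a single function, as Eskin, Margulis and Mozes do for real lattices in \cite{EMM}. The errors are divided into groups, and the group with index $u$ is restored on the polynomials of degree at most $u$.

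\medskip
Section \ref{s1} fixes notation and recalls what we need about slopes. Section \ref{s2} proves inequalities for orders of vanishing, in every characteristic. Sections \ref{s3} and \ref{s4} treat one modification and a sequence of modifications. Section \ref{s5} contains the main theorem, for $\Z$ and $\Fq[x]$ together. In Section \ref{s6} we deduce Theorems \ref{thmA} and \ref{thmB} and end with an example.

\section{Background}\label{s1}

\noindent\textbf{Notation.}
The integers $m$ and $1\le s\le\ell$ are fixed. All constants depend only on them, and $C$ may change from line to line. For $u\ge0$ put
\[N_u=\binom{u+m}m,\qquad B_u=\sum_{|j|\le u}(u-|j|)=\frac{uN_u}{m+1},\qquad S_u=\sum_{|j|\le u}|j|=mB_u,\]
where $j\in\Z_{\ge0}^m$. Then $N=N_\ell$ and $B=B_s$. We set $S=S_\ell$ and, for $u\ge1$,
\[\theta_u=\frac B{S_u},\qquad\gamma_u=\frac B{N_u-1},\qquad t=\frac1{BS}.\]
Note that $\theta_s=1/m$ and $\sum_{|j|\le\ell}\min(|j|,s)=sN-B$.

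Over any ring, $V_u$ denotes the module of polynomials in $z=(z_1,\dots,z_m)$ of degree at most $u$ without constant term. For $1\le d\le s$ we put
\[L_d=\big(V_s\cap(z)^d\big)\big/\big(V_s\cap(z)^{d+1}\big),\]
and identify it with the forms of degree $d$. The group $\GL_m$ acts on both by linear substitution.

The ring $R$ is $\Z$ or $\Fq[x]$, and $F$ is its fraction field. For $0\ne a\in R$ let $|a|=\#R/aR$; this is the absolute value at infinity. At a prime $p$ we normalize by $|p|_p=|p|^{-1}$, so that the product formula holds. Up to units, there are at most $2P$ primes with $|p|\le P$.

\medskip\noindent\textbf{Bundles and slopes.}
A \emph{bundle} is a finite-dimensional $F$-vector space $U$ with a norm $\|\cdot\|_v$ on $U\otimes F_v$ for every place $v$. The norms are Euclidean at the real place and ultrametric elsewhere, and a fixed basis is orthonormal at almost all places. Subspaces, quotients and exterior powers inherit norms. For a subspace $W$ and $0\ne\omega\in\det W$, put
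\[\deg W=-\sum_v\log\|\omega\|_v,\qquad\qquad \mumin(U)=\min_{W\subsetneq U}\frac{\deg(U/W)}{\dim(U/W)}.\]
Only finitely many subspaces have degree above a given bound, and $\deg(U/W)=\deg U-\deg W$. Hadamard's inequality at each place shows that the degree is \emph{supermodular}:
\[\deg W+\deg W'\le\deg(W+W')+\deg(W\cap W').\]
Consequently
\begin{equation}\label{ext}
\mumin(U)\ge\min\{\mumin(W),\mumin(U/W)\}\qquad(0\ne W\ne U).
\end{equation}
These facts are standard; compare \cite{Gra}. Call a bundle \emph{scalar} if it has a basis whose vectors, at each place, are orthogonal and of equal norm. Then $\mumin$ is the degree of the line spanned by a basis vector.

A \emph{Hecke modification at $p$} is a change of the norm at $p$ alone. We allow real weights.

\medskip\noindent\textbf{Multifiltered spaces.}
Let $V$ be a finite-dimensional vector space over an algebraically closed field, with finitely many decreasing filtrations indexed by $\mathbb Q$. The degree of a subspace is the sum of the weights of all the induced filtrations, counted with multiplicity. Its slope is its degree divided by its dimension. One calls $V$ \emph{semistable} if no subspace has larger slope than $V$. The following theorem is due to Faltings and W\"ustholz \cite{FW} in characteristic zero; for arbitrary characteristic see \cite{To,An}.

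\begin{theorem}\label{tensor}
If $V$ is semistable of slope $\mu$, then $V^{\otimes h}$, with the tensor product filtrations, is semistable of slope $h\mu$.
\end{theorem}

\section{Orders of vanishing at a general point}\label{s2}

In this section $\kk$ is an algebraically closed field, $s<u\le\ell$, and $V=V_u(\kk)$. Write $\Sym^i$ for the forms of degree $i$ in $z_0,\dots,z_m$. We identify $V$ with the forms in $\Sym^u$ that vanish at $o=(1:0:\dots:0)$. Let $\mm_a$ be the ideal of $a\in\PP^m$. For a subspace $W\subseteq V$ put
\[c_a(W)=\sum_{i=1}^s\dim W/(W\cap\mm_a^i),\qquad o(W)=\sum_{i\ge1}\dim(W\cap\mm_o^i).\]
Thus $c_a(W)$ is the sum of $(s-\mathrm{ord}_aQ)_+$ over a basis of $W$ adapted to the order of vanishing at $a$. Likewise $o(W)$ is the sum of the orders at $o$. We have $o(V)=S_u$, and $c_a(V)=B$ for $a\ne o$.

The maximum $c(W)=\max_ac_a(W)$ is attained on a dense open set. The functions $o$ and $-c_a$ are supermodular, hence so is $-c$.

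Let $\mathsf P\subset\GL_{m+1}$ be the group of substitutions that preserve $\langle z_1,\dots,z_m\rangle$. It is the stabilizer of the point $o$, and it is transitive on the other points. It preserves $V$, $o(\cdot)$ and $c(\cdot)$.

\begin{lemma}\label{stable}
Let $W\subseteq V$ be $\mathsf P$-stable, of dimension $h$. Then
\[\frac{c(W)}B\ \ge\ \frac{o(W)}{S_u}\ \ge\ \frac h{N_u-1}.\]
If the first inequality is an equality, so is the second.
\end{lemma}

\begin{proof}
We may assume $h>0$. The space $W$ is spanned by monomials $z^j=z_0^{j_0}\cdots z_m^{j_m}$ and is symmetric in $z_1,\dots,z_m$. For $1\le i\le u$ let
\[W_i=\{Q\in\Sym^i: z_1^{u-i}Q\in W\},\qquad c_i=\sum_{z^j\in W_i}j_1=\sum_{z^j\in W}(j_1-u+i)_+.\]
Then $c_{i+1}=c_i+\dim W_i$ for $i<u$. By transitivity we may compute $c(W)$ at $(0:1:0:\dots:0)$, where $z^j$ has order $u-j_1$. Hence $c(W)=c_s$. By symmetry $o(W)=mc_u$, so $o(W)/S_u=c_u/B_u$.

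\emph{The first inequality.} The Borel subgroup of the flag $\langle z_1\rangle\subset\dots\subset\langle z_1,\dots,z_m\rangle$ preserves $W_i$. So the weight $(\nu_0,\dots,\nu_m)$ of $\det W_i$ is dominant: $\nu_1\ge\dots\ge\nu_m\ge\nu_0$. Its entries add up to $i\dim W_i$, and $\nu_1=c_i$. Therefore
\begin{equation}\label{dom}
(m+1)c_i\ge i\dim W_i.
\end{equation}
If equality holds, then all the $\nu$'s agree. In that case a Borel subgroup of $\mathrm{SL}_{m+1}$ acts trivially on $\det W_i$, so $W_i$ is $\GL_{m+1}$-stable. Since $B_{i+1}/B_i=1+(m+1)/i$, inequality \eqref{dom} says that $c_i/B_i\ge c_{i+1}/B_{i+1}$. Thus $c_s/B_s\ge c_u/B_u$.

\emph{The second inequality.} This amounts to the semistability of a syzygy bundle (see \cite{Br}); we use the argument of Green's vanishing theorem \cite{Gre}. The $\GL_{m+1}$-translates of $W$ form a family $W_x$, $x\in\PP^m$, and $W_x$ vanishes at $x$. The Pl\"ucker vector $\omega(x)$ of $W_x$ is given by forms of degree
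\[a=\nu_1-\nu_0=(m+1)c_u-uh,\]
where now $\nu$ is the weight of $\det W$. Choose general points $x_0,\dots,x_h$. Let $\sigma_i(x)$ be the pairing of $\omega(x)$ with the wedge of the evaluations at the $x_l$, $l\ne i$. Then $\sigma_i(x_l)=0$ for $l\ne i$. Also $\sigma_i(x_i)\ne0$, because evaluations span the dual of $W_{x_i}$. So the $\sigma_i$ are linearly independent forms of degree $a$, and $h\le N_a-1$.

If $a\le u$, convexity of $a\mapsto N_a$ gives $h\le a(N_u-1)/u$. The same bound is trivial if $a>u$. Hence
\[\frac{c_u}{B_u}=\frac{a+uh}{uN_u}\ge\frac h{N_u-1}.\]

\emph{The case of equality.} Suppose $c_s/B_s=c_u/B_u$. As $s<u$, equality holds in \eqref{dom} for $i=u-1$. If $m=1$, this gives
\[\frac{c_u}{B_u}=\frac{c_{u-1}}{B_{u-1}}=\frac{\dim W_{u-1}}u\le\frac hu=\frac h{N_u-1},\]
as required.

Let $m\ge2$. The space $W_{u-1}$ is nonzero and $\GL_{m+1}$-stable. Exchanging $z_1$ and $z_2$ shows that $z_2W_{u-1}\subseteq W$. So $z_1Q\in W_{u-1}$ implies $z_1z_2Q\in W$, that is, $z_2Q\in W_{u-1}$. Since $W_{u-1}$ is symmetric in all the variables, it contains every monomial of degree $u-1$. Thus $W=V$, and both inequalities are equalities.
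\end{proof}

Choose $M\in\{\ell+1,\ell+2\}$ invertible in $\kk$. Let $T\subset\kk^m$ be the set of the $M^m$ points whose coordinates are $M$-th roots of unity. We view it in the chart $z_0=1$.

\begin{proposition}\label{average}
For every subspace $W\subseteq V$, the average $M^{-m}\sum_{a\in T}c_a(W)$ is at least each of the two numbers
\[\gamma_u\dim W\qquad\text{and}\qquad(1+t)\theta_u\,o(W)-t\gamma_u\dim W.\]
\end{proposition}

\begin{proof}
Let $\lambda(W)$ be either number. It is a supermodular, $\mathsf P$-invariant function of $W$.

First let $W$ be $\mathsf P$-stable, and let $\varphi\ge\varphi'\ge\varphi''$ be the three ratios of Lemma \ref{stable}. Either they are all equal, or $\varphi-\varphi'\ge1/(BS_u)\ge t$. Since $\varphi'-\varphi''\le1$, in both cases $\varphi\ge(1+t)\varphi'-t\varphi''$. Together with $\varphi\ge\varphi''$, this gives $c(W)\ge\lambda(W)$.

A supermodular function with finitely many values has a unique largest maximizer. For $\lambda-c$ this maximizer is $\mathsf P$-stable. Hence $c\ge\lambda$ on all subspaces.

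Finally, the largest maximizer of $\lambda-M^{-m}\sum_{a\in T}c_a$ is stable under scaling $z_1,\dots,z_m$ by $M$-th roots of unity. As $M>u$, it is spanned by monomials. For such a subspace $c_a$ is constant on the dense torus, and so equals $c$ there. The maximum is therefore at most $0$.
\end{proof}

We extend $c_a$ to nonzero vectors $\omega\in\bigwedge^hV$, not necessarily decomposable. Take a basis of $V$ adapted to the order at $a$ and expand $\omega$ in the wedge basis. Let $c_a(\omega)$ be the largest value of $\sum(s-\mathrm{ord}_aQ)_+$ among the wedges that occur. If $\omega$ spans $\det W$, then $c_a(\omega)=c_a(W)$.

\begin{corollary}\label{wedge}
If $0\ne\omega\in\bigwedge^hV$ is homogeneous of total degree $D$ in $z_1,\dots,z_m$, then
\[\max_{a\in T}c_a(\omega)\ge(1+t)\theta_uD-t\gamma_uh.\]
\end{corollary}

\begin{proof}
Give $V$ the filtrations with weights $-M^{-m}(s-\mathrm{ord}_a)_+$ for $a\in T$, and the filtration with weights $(1+t)\theta_u\,\mathrm{ord}_o$. Its slope is $t\gamma_u$, and it is semistable by Proposition \ref{average}. Antisymmetrization embeds $\bigwedge^hV$ in $V^{\otimes h}$ and preserves weights, in every characteristic. Apply Theorem \ref{tensor} to the line spanned by $\omega$.
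\end{proof}

\section{Hecke modifications at one prime}\label{s3}

Fix a prime $p$ of $R$, and let $\OO$ be the completion of $R$ at $p$. In this section all spaces are over $F_p$, the completion of $F$ at $p$, and logarithms have base $|p|$.

Let $\|\cdot\|_0$ be the norm for which the monomials in $z$ are orthonormal. For $0\ne\eps\in(\OO/p)^m$ and $u\ge s$, let $\|\cdot\|_\eps$ be the norm on $V_u$ whose unit ball is
\[V_u(\OO)\cap(p,z-\eps)^s.\]
Here and below, the norm with a given lattice as unit ball is the one for which a basis of the lattice is orthonormal. On $L_d$ we take the norm induced from $V_s$. The group $\GL_m(\OO)$ preserves $\|\cdot\|_0$ and permutes the norms $\|\cdot\|_\eps$ transitively.

\begin{lemma}\label{bases}
Let $\eps=(1,0,\dots,0)$.
\begin{enumerate}
\item[(i)] The polynomials $b_j=z^j(1-z_1)^{u-|j|}$, $1\le|j|\le u$, form a basis of $V_u(\OO)$. They are orthogonal for $\|\cdot\|_\eps$, and $\log\|b_j\|_\eps=(s-u+j_1)_+$. These numbers add up to $B$.
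\item[(ii)] On $L_d$ the monomials are orthogonal for $\|\cdot\|_\eps$, and $\log\|z^j\|_\eps=j_1$.
\item[(iii)] If $u>s$, the norms $\|\cdot\|_\eps$ and $\|\cdot\|_0$ induce the same norm on $V_u/V_{u-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Including $j=0$, the $b_j$ are the monomials of degree $u$ in $1-z_1,z_1,\dots,z_m$. They form a basis of the polynomials of degree at most $u$, adapted to the order at $\eps$, and $b_j$ has order $u-j_1$. So the polynomials $p^{(s-u+j_1)_+}b_j$ are a basis of the part of degree at most $u$ of $(p,z-\eps)^s$. This lattice has colength $B$, and $j=0$ contributes nothing. This proves (i).

For $u=s$ the exponent is $j_1$, and $z^j$ is the term of lowest degree of $b_j$. This gives (ii). For (iii), note that the polynomials $z_i(z-\eps)^j$ with $|j|=u-1\ge s$ lie in the unit ball.
\end{proof}

\begin{definition}
A \emph{weight of level $u$}, for $s\le u\le\ell$, is a function
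\[w(d)=(1+\alpha)\theta_ud-\alpha\gamma_u\qquad(1\le d\le u),\]
where $\alpha=0$ if $u=s$, and $0\le\alpha\le t/2$ if $u>s$. Its \emph{reference norm} $\|\cdot\|_w$ makes the monomials orthogonal, with $\log\|z^j\|_w=w(|j|)$. A \emph{block} is a pair $(U,w)$ of one of two kinds: either $U=V_u$ with $u>s$ and $w$ has level $u$, or $U=L_d$ and $w$ has level $s$.
\end{definition}

Every weight satisfies $w\ge1/(2S)$ and $\sum_{1\le|j|\le u}w(|j|)=B$. On $L_d$ the weight is the constant $d/m$. By Lemma \ref{bases}, for every block,
\begin{equation}\label{compare}
\|\cdot\|_\eps=\|\cdot\|_w\ \text{ on }\det U,\qquad\qquad\|\cdot\|_\eps\le|p|^{s-1/(2S)}\|\cdot\|_w\ \text{ on }U.
\end{equation}
For a subspace $W\subseteq U$ and $0\ne\omega\in\det W$, put
\[\xi_\eps(W)=\log\|\omega\|_w-\log\|\omega\|_\eps.\]
From now on $\eps$ is uniform in $(\OO/p)^m\setminus\{0\}$.

\begin{proposition}\label{dichotomy}
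Put $\eta_0=t/(4(\ell+2)^m)$. For every block $(U,w)$ and every subspace $W\subseteq U$, at least one of the following holds.
\begin{enumerate}
\item[(a)] $\xi_\eps(W)\le0$ for all $\eps$.
\item[(b)] $\xi_\eps(W)\le-\eta_0$ with probability at least $1-4S/|p|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h=\dim W$ and normalize $\|\omega\|_0=1$. Let $(b_J)$ be the wedge basis of $\bigwedge^hU$ formed from the basis in Lemma \ref{bases}(i) or (ii), and let $\kappa_J=\log\|b_J\|_{(1,0,\dots,0)}$. For an $m\times m$ matrix $g$, let $\omega_J(g)$ be the coefficient of $b_J$ after substituting $gz$ for $z$ in $\omega$. This is a polynomial of degree at most $S$ in the entries of $g$. If $g\in\GL_m(\OO)$ has first column $\eps$, then
\[\log\|\omega\|_\eps=\max_J\big(\kappa_J+\log|\omega_J(g)|_p\big).\]
Define the integer $G=G(\omega)$ by the same formula, with $|\omega_J(g)|_p$ replaced by the largest absolute value of a coefficient of $\omega_J$. Then $\log\|\omega\|_\eps\le G$ for every $\eps$, also over unramified extensions of $\OO$.

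Equality holds unless $g\bmod p$ is a zero of a certain nonzero polynomial of degree at most $S$. Such a polynomial vanishes on at most a proportion $S/|p|$ of all matrices, and more than a quarter of all matrices are invertible. Hence
\begin{equation}\label{generic}
\Pr\big(\log\|\omega\|_\eps\ne G\big)\le4S/|p|.
\end{equation}
Call $W$ \emph{defective} if $\log\|\omega\|_{\eps_0}\le G-1$ for some $\eps_0$. It suffices to show that $\log\|\omega\|_w\le G$ always, and that $\log\|\omega\|_w\le G-\eta_0$ if $W$ is defective. Indeed, (a) then holds if $W$ is not defective, and (b) follows from \eqref{generic} if it is.

\emph{The case $U=L_d$.} Complete any $\eps_0$ to a basis $\eps_0,\dots,\eps_{m-1}$. By Lemma \ref{bases}(ii), the $m$ corresponding norms are diagonal in the monomials of the dual coordinates, with exponents $j_1,\dots,j_m$. Some coordinate of $\omega$ in this basis is a unit, so $\sum_i\log\|\omega\|_{\eps_i}\ge dh$. Thus $\log\|\omega\|_w=dh/m\le G$, and $dh/m\le G-1/m$ if $W$ is defective.

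\emph{The case $U=V_u$.} Let $\kk$ be an algebraic closure of $\OO/p$. For any vector $\omega'$ with $\|\omega'\|_0=1$ and reduction $\bar\omega'$, and any $0\ne a\in\kk^m$, we have
\begin{equation}\label{fibre}
c_a(\bar\omega')\le\log\|\omega'\|_a\le G(\omega').
\end{equation}
Write $\omega=\sum_D\omega_D$ as a sum of homogeneous components. The polynomial $(\omega_D)_J$ is the part of degree $D$ of $\omega_J$, so $G(\omega_D)\le G$. Rescale $\omega_D$ to norm one, and apply \eqref{fibre} and Corollary \ref{wedge}. This gives
\begin{equation}\label{steep}
\log\|\omega_D\|_0+(1+t)\theta_uD-t\gamma_uh\le G.
\end{equation}

The first bound of Proposition \ref{average} also holds for every $\GL_m$-translate of $T$, and one of these translates contains any given $\eps_0$. Applying this bound to the reduction of $W$ and using \eqref{fibre}, we obtain
\begin{equation}\label{flat}
\gamma_uh\le G,\qquad\text{and}\qquad\gamma_uh\le G-M^{-m}\ \text{ if $W$ is defective.}
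\end{equation}

Put $\vartheta=(t-\alpha)/(1+t)$, so that $t/4\le\vartheta\le1$. Add $1-\vartheta$ times \eqref{steep} to $\vartheta$ times \eqref{flat}. Since $\log\|\omega_D\|_0\le0$, we find that
\[\log\|\omega\|_w=\max_D\big(\log\|\omega_D\|_0+(1+\alpha)\theta_uD-\alpha\gamma_uh\big)\]
is at most $G$, and at most $G-\vartheta M^{-m}\le G-\eta_0$ if $W$ is defective.
\end{proof}

\begin{corollary}\label{moment}
There is a constant $q_0$ with the following property. For every block $(U,w)$ and every subspace $W$ of codimension $i\ge1$, we have $\xi_\eps(W)\le si$ for all $\eps$. If $|p|\ge q_0$, then
\[\Ex\,|p|^{\xi_\eps(W)/(si)}\le1.\]
\end{corollary}

\begin{proof}
By \eqref{compare}, $\xi_\eps(W)$ is the logarithm of the ratio of $\|\cdot\|_\eps$ to $\|\cdot\|_w$ on $\det(U/W)$. So it is at most $i(s-1/(2S))$. In case (a) of Proposition \ref{dichotomy} there is nothing more to prove. In case (b) the expectation is at most
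\[|p|^{-\eta_0/(sN)}+4S\,|p|^{-1/(2sS)},\]
which is at most $1$ for large $|p|$.
\end{proof}

\section{Random Hecke modifications}\label{s4}

We return to bundles over $F$ and to natural logarithms.

\begin{theorem}\label{walk}
Let $(U,w)$ be a block and let $P\ge2$. Let $\Sigma$ be a set of primes with $|p|\le P$. Give $U$ the structure of a bundle whose norm at each $p\in\Sigma$ is $\|\cdot\|_w$. Let $U'$ be obtained by replacing these norms by $\|\cdot\|_{\eps_p}$, with the $\eps_p$ independent, uniform and nonzero. Then
\[\Ex\exp\big(-\mumin(U')/s\big)\le P^C\exp\big(-\mumin(U)/s\big).\]
\end{theorem}

\begin{proof}
We make the modifications one at a time. For the current bundle put $Z(W)=-\deg(U/W)$. This function is supermodular. For $1\le i\le\dim U$, let $W_i$ maximize $Z$ among the subspaces of codimension $i$. With $\Lambda=2sN\log P$, define
\[\phi_i=\frac{Z(W_i)}i+\Lambda i,\qquad\phi=\max_i\phi_i,\qquad\Phi=\sum_i\exp(\phi_i/s).\]
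Since $-\mumin=\max_iZ(W_i)/i$, we have
\begin{equation}\label{sandwich}
\exp(-\mumin/s)\le\Phi\le NP^{2N^2}\exp(-\mumin/s).
\end{equation}

Every subspace of codimension $i\ge0$ satisfies $Z\le i\phi-\Lambda i^2$. Let $W\ne W_i$ have codimension $i\ge1$. Then $W+W_i$ and $W\cap W_i$ have codimensions $i-a$ and $i+a$ for some $a\ge1$. Therefore
\[2Z(W)\le Z(W)+Z(W_i)\le2i\phi-2\Lambda i^2-2\Lambda a^2,\]
and so
\begin{equation}\label{gap}
Z(W)/i+\Lambda i\le\phi-2s\log P.
\end{equation}

Now modify the bundle at the next prime $p$, and let $\Phi'$ be the new value of $\Phi$. The degree of $U$ does not change, so each $Z(W)$ increases by $\xi_{\eps_p}(W)\log|p|$. This is at most $si\log P$. By \eqref{gap}, if the new maximizer in codimension $i$ differs from $W_i$, its term in $\Phi'$ is at most $\Phi/P$. Hence
\[\Phi'\le\sum_i\exp(\phi_i/s)\,|p|^{\xi_{\eps_p}(W_i)/(si)}+\frac NP\,\Phi.\]

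The subspaces $W_i$ do not depend on $\eps_p$. By Corollary \ref{moment}, the conditional expectation of $\Phi'$ is at most $(1+N/P)\Phi$ if $|p|\ge q_0$. Otherwise it is at most $q_0(1+N/P)\Phi$. There are at most $2P$ steps, and at most $2q_0$ of them have $|p|<q_0$. So the expectation of $\Phi$ grows in total by a factor at most $q_0^{2q_0}\exp(2N)$. The theorem follows from \eqref{sandwich}.
\end{proof}

\section{The main theorem}\label{s5}

Let $A,E\in R$ be nonzero and coprime, and put $\Pi=AE$. Assume that $E$ is squarefree and that its prime factors satisfy $|p|\le P$, where $P\ge2$. Let $X\ge1$, and let $f\in R^m$ have $|f_i|\le X$. Let $r\in R^m$ be random with $r\equiv f\pmod A$. Assume that the residues $\eps_p=(r-f)\bmod p$, for $p\mid E$, are independent and uniform among the nonzero vectors.

A \emph{solution} is an $R$-linear map $\psi:R[y]_{\le\ell}\to R$ that satisfies \eqref{key}. Its \emph{size} is $\max_j|\psi(y^j)|/X^{|j|}$. We call it \emph{faithful} if $\psi(Q)=Q(f)\psi(1)$ for all $Q$ of degree at most $s$. The solution $Q\mapsto E^sQ(f)$ is faithful and has size $|E|^s$. Put
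\[H=|A|\,|\Pi|^{-B/(sN)}X^{-S/(sN)},\qquad\Theta=\frac s\ell\log|A|-\log X.\]
The number $H$ measures the distance to the decoding radius. It satisfies
\begin{equation}\label{slack}
sN\log H=(sN-B)\log|A|-S\log X-B\log|E|.
\end{equation}

\begin{theorem}\label{main}
There are constants $C,\kappa>0$ with the following property. For $K\ge1$, the probability that some solution of size at most $K|E|^s$ is not faithful is at most
\[K^{1/s}P^CH^{-b}.\]
Here one may take
\begin{enumerate}
\item[(i)] $b=N/(sN-B)$ in all cases;
\item[(ii)] $b=N/(N-1)$ if $s<\ell$ and $\log H\le\kappa\Theta$.
\end{enumerate}
\end{theorem}

In either case set
\[\delta=b\,\Big(s\log H-\frac{\ell B}N\log P\Big).\]
If $\delta\le0$, the theorem is trivial for large $C$. We therefore assume $\delta>0$. The first task is to divide the errors into groups.

\begin{lemma}\label{plan}
If $\kappa$ is small enough, there are an integer $\ell'$ with $s\le\ell'\le\ell$, a factorization $E=E_s\cdots E_{\ell'}$ and weights $w_u$ of level $u$, such that for $1\le d\le\ell'$
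\begin{equation}\label{budget}
\min(d,s)\log|A|-d\log X-\sum_{u=\max(d,s)}^{\ell'}w_u(d)\log|E_u|\ \ge\ \delta.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find real numbers $a_u\ge0$ that satisfy \eqref{budget} in place of $\log|E_u|$, and for which
\begin{equation}\label{capacity}
\sum_ua_u\ge\log|E|+\ell\log P.
\end{equation}
Indeed, we can then place the primes of $E$ into the groups one by one, keeping $\log|E_u|\le a_u$. By \eqref{capacity}, one of the at most $\ell$ groups always has room $\log P$ left. The weights are positive, so \eqref{budget} is preserved.

\emph{Case} (i). For $1\le d\le\ell$ let
\[g(d)=\big(\min(1,s/d)(\log|A|-\delta)-\log X\big)_+,\]
and let $g(\ell+1)=0$. This function is nonincreasing, and it is constant for $d\le s$. For $s\le u\le\ell$ take
\begin{equation}\label{choice}
w_u(d)=\theta_ud,\qquad a_u=\big(g(u)-g(u+1)\big)/\theta_u.
\end{equation}
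Summation by parts gives
\[B\sum_ua_u=\sum_{1\le|j|\le\ell}|j|\,g(|j|)\ge(sN-B)(\log|A|-\delta)-S\log X.\]
By \eqref{slack}, the right side equals $B\log|E|+\ell B\log P$. This is \eqref{capacity}.

In particular $g(s)>0$. Let $\ell'$ be the largest $d$ with $g(d)>0$; then $a_u=0$ for $u>\ell'$. For $d\le\ell'$ the sum in \eqref{budget} equals $d\,g(d)$. So the left side of \eqref{budget} is $\min(d,s)\delta\ge\delta$.

\emph{Case} (ii). Here $0<\delta\le2s\kappa\Theta$. Take $\ell'=\ell$ and $g(d)=\min(1,s/d)\log|A|-\log X$, so that $g(\ell)=\Theta$. Use \eqref{choice} for $s\le u<\ell$. At the top level put
\[a_\ell=\frac\Theta{\theta_\ell}-\frac\delta{\gamma_\ell},\qquad\alpha=\frac\delta{\gamma_\ell a_\ell}.\]
For small $\kappa$ we have $a_\ell>0$ and $\alpha\le t/2$. The weight $w_\ell$ with this $\alpha$ satisfies $a_\ell w_\ell(d)=\Theta d-\delta$. So the sum in \eqref{budget} is $d\,g(d)-\delta$, and \eqref{budget} holds with equality. Finally,
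\[B\sum_ua_u=(sN-B)\log|A|-S\log X-(N-1)\delta=B\log|E|+\ell B\log P.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $z=y-f$ and take the data of Lemma \ref{plan}.

\smallskip\noindent\textbf{Step 1.} We make $V=V_{\ell'}$ into a bundle. At infinity the monomials $z^j$ are orthogonal, of norm $X^{|j|}$. At a prime $p$ the unit ball is $V(\OO)\cap(\Pi,y-r)^s$. For $p\mid E$ this gives the norm $\|\cdot\|_{\eps_p}$. At the other primes the ideal is $(A,z)^s$, so the monomials are orthogonal and $\|z^j\|_p=|A|_p^{-(s-|j|)_+}$.

Let $\psi$ be a solution of size at most $K|E|^s$ that is not faithful. Then $\psi$ is nonzero on $V_s$, hence on $V$. By \eqref{key} it maps the unit ball at each prime into $\Pi^s\OO$. Its operator norm at infinity is at most $CK|E|^s$. By the product formula, the line $V/(V\cap\ker\psi)$ has degree at most the sum of the logarithms of these operator norms. Thus
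\begin{equation}\label{bad}
\mumin(V)\le\log(CK)-s\log|A|.
\end{equation}

\smallskip\noindent\textbf{Step 2.} For $s\le u\le\ell'$ we define two bundle structures on $V_u$. In $V_u^+$ we replace the norms at the primes of $E_v$ by the reference norms $\|\cdot\|_{w_v}$, for all $v>u$. In $V_u^-$ we do so for all $v\ge u$. Then $V_{\ell'}^+=V$, and $V_{u-1}^+$ is a subbundle of $V_u^-$ for $u>s$.

Put $\mu=\delta-s\log|A|$. The subquotients $L_d$ of $V_s^-$ are scalar. By Lemma \ref{bases}(iii), so are the quotients $V_d^-/V_{d-1}^+$ for $d>s$. In both cases a monomial of degree $d$ spans a line of degree
\[-(s-d)_+\log|A|-d\log X-\sum_{u=\max(d,s)}^{\ell'}w_u(d)\log|E_u|.\]
By \eqref{budget}, all these bundles have $\mumin\ge\mu$.

\smallskip\noindent\textbf{Step 3.} Put $Y_u=\exp(-\mumin(V_u^+)/s)$ and $Y=\exp(-\mu/s)$. Apply Theorem \ref{walk} to each block $(L_d,w_s)$, with the primes of $E_s$. By \eqref{ext},
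\[\Ex Y_s\le sP^CY.\]
Let $u>s$, and condition on the errors at the primes of $E_s\cdots E_{u-1}$. By \eqref{ext} and Step 2, $\exp(-\mumin(V_u^-)/s)\le Y_{u-1}+Y$. Theorem \ref{walk} for the block $(V_u,w_u)$ and the primes of $E_u$ now gives
\[\Ex Y_u\le P^C(\Ex Y_{u-1}+Y).\]
By induction, with a larger constant, $\Ex Y_{\ell'}\le P^C|A|\exp(-\delta/s)$.

\smallskip\noindent\textbf{Step 4.} The event \eqref{bad} says that $Y_{\ell'}\ge|A|(CK)^{-1/s}$. By Markov's inequality its probability is at most $(CK)^{1/s}P^C\exp(-\delta/s)$. Since $\exp(-\delta/s)=H^{-b}P^{\,b\ell B/(sN)}$, the theorem follows.
\end{proof}

\section{The cases of polynomials and of integers}\label{s6}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{main} with $R=\Fq[x]$, $A=\Pi/E$, $X=q^{k-1}$, $P=q$ and $K=1$. Then
\[\log_qH=\tau-e+\frac{N-1}{sN},\qquad\frac{\Theta}{\log q}=\frac{s(n-e)-\ell(k-1)}\ell.\]
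After dividing $\kappa$ by $\ell$, we get the two stated bounds for the probability that some solution of size at most $|E|^s$ is not faithful.

Suppose that there is no such solution, and let $\psi$ be a solution found by the decoder. Its size is $|\psi(1)|$, which is at most $|E|^s$ by minimality. So $\psi$ is faithful, and \eqref{key} gives
\[\psi(1)(f_i-r_i)^s=\psi\big((y_i-r_i)^s\big)\equiv0\pmod{\Pi^s}\qquad(1\le i\le m).\]
Each prime of $E$ is coprime to some $f_i-r_i$, so $E^s$ divides $\psi(1)$. As $\psi(1)$ is monic, $\psi(1)=E^s$ and $\psi(y_i)=E^sf_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Condition on the set of primes of $E$ at which $r\equiv f$, and move these primes into $A$. The assumptions of Section \ref{s5} then hold, and still $A\ge\Pi^\beta$. Let $X$ be an integer that bounds the $|f_i|$ and is at most $2\Pi^{\beta^{(m+1)/m}-\eta}$.

Let $s,\ell\to\infty$ with $s/\ell\to\sigma=\beta^{1/m}$. Then
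\[\frac B{sN}\to\frac{\beta}{m+1},\qquad\frac S{sN}\to\frac m{(m+1)\sigma},\]
and therefore
\[\beta-\frac B{sN}-\frac S{sN}\big(\beta^{(m+1)/m}-\eta\big)\ \longrightarrow\ \frac{m\eta}{(m+1)\sigma}>\frac\eta2.\]
So we can fix $s$ and $\ell$ such that $H\ge\Pi^{\eta/2}$ for large $\Pi$.

The solutions form a lattice of rank $N$, and \eqref{key} provides a basis. Give it the Euclidean norm $\|\psi\|^2=\sum_j\psi(y^j)^2X^{-2|j|}$. The algorithm computes an LLL-reduced basis $\psi_1,\dots,\psi_N$ \cite{LLL}. It takes the first $\psi_a$ with $\psi_a(1)\ne0$ and returns $\big(\psi_a(y_i)/\psi_a(1)\big)_i$.

Expand the solution $Q\mapsto E^sQ(f)$ in this basis, and let $h$ be the largest index that occurs. Then $h\ge a$. With $\psi_h^*$ the Gram--Schmidt vector, reducedness gives
\[\|\psi_a\|\le2^{N/2}\|\psi_h^*\|\le2^{N/2}\sqrt N\,E^s.\]
Apply Theorem \ref{main}(i) with $K=2^{N/2}\sqrt N$ and $P=\Pi^c$. The solution $\psi_a$ is faithful except with probability $K^{1/s}\Pi^{\,Cc-b\eta/2}$. This is at most $\Pi^{-c}$ if $c$ is small and $\Pi$ is large. When $\psi_a$ is faithful, the output is $f$.
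\end{proof}

\begin{example}\label{shift}
The constant $C$ in Theorem \ref{thmA}(i) cannot be dropped, whatever the exponent $b>0$. Take $m=2$ and $s=\ell=3$, and let $3e=2(n-k)+1$. Then $\tau=\frac23(n-k+1)-\frac3{10}$, so $\tau-e=\frac1{30}>0$. We claim that decoding fails for every error pattern.

Consider the triples $\chi=(\chi_0,\chi_1,\chi_2)$ of polynomials with
\[\deg\chi_0\le e,\qquad\deg\chi_i\le e+k-1,\qquad\chi_i\equiv r_i\chi_0\pmod\Pi\qquad(i=1,2).\]
They form an $\Fq$-vector space of dimension at least $(e+1)+2(e+k)-2n=2$. Choose one that is not proportional to $(E,Ef_1,Ef_2)$. After adding the latter if necessary and rescaling, $\chi_0$ is monic of degree $e$. We have $(\chi_1/\chi_0,\chi_2/\chi_0)\ne f$, since otherwise $E$ would divide $\chi_0$ and the two triples would be equal. Now
\[\psi(Q)=\chi_0^3\,Q(\chi_1/\chi_0,\chi_2/\chi_0)\]
satisfies \eqref{key} and the decoder's degree conditions, and $\psi(1)$ is monic of degree $3e$. So either the least degree is smaller than $\deg E^3$, or a solution of least degree returns a vector other than $f$.
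\end{example}

\end{document}
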